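\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}

\makeatletter
\renewcommand{\ALG@name}{Mechanism}
\makeatother

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\List}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf Roll the Dice After All: \\ Constant Distortion in Voting with $\mathrm{poly}(\log\log m)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study single-winner elections in which a mechanism sees how the agents rank $m$ alternatives and may ask each agent for her exact value for a few of them. A central question in this model is how many queries are needed for constant {\em distortion}, that is, for a constant approximation of the optimal social welfare. For deterministic mechanisms the answer was recently shown to be $\Theta(\log m)$ queries per agent. In the closely related problem of one-sided matching, logarithmically many queries are needed even with randomization. We show that in voting, randomization gives an exponential saving: there is a randomized mechanism with constant distortion that asks each agent $O((\log\log m)^5)$ queries. The bound on the queries holds for every agent in every execution, and we assume nothing about the number of agents or the normalization of their values.
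\end{abstract}

\section{Introduction}\label{sec:intro}

A ranking says which alternatives an agent prefers, but not by how much. A voting rule that sees only rankings may therefore elect an alternative whose social welfare is far below the optimum. The worst-case ratio between the two is the {\em distortion} of the rule \citep{PR06}. \citet{ABFV21} proposed to reduce it by asking each agent a few {\em value queries}, and raised the question of how many queries bring it down to a constant. They showed that $O(\log^2 m)$ queries per agent suffice when there are $m$ alternatives.

Deterministic mechanisms are now well understood. \citet{ABFV22b} proved a lower bound of $\Omega(m^{1/\lambda})$ on the distortion with any constant number $\lambda$ of queries, and matched it for $\lambda=2$ when $m$ is at least of the order of the number of agents. \citet{ES25} matched it for every constant $\lambda$. \citet{CF24} showed that constant distortion requires $\Omega(\log m)$ queries. Very recently, \citet{AFV26} achieved distortion $1+\varepsilon$ with $O(\log m)$ queries, for any constant $\varepsilon>0$.

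The power of randomization is less clear. \citet{ABFV22b} treated queries as a substitute for it, and showed that two of them can do the work of a lottery. The two resources were first combined by \citet{CF24}, who obtained distortion $O(\log m)$ with $O(\log m)$ queries. For one-sided matching with $n$ agents, \citet{AFV26} proved that randomized mechanisms, like deterministic ones, need $\Omega(\log n)$ queries for constant distortion. It is natural to ask whether voting has the same barrier.

\begin{quote}
\emph{Can a randomized voting mechanism achieve constant distortion with far fewer than $\log m$ queries per agent?}
\end{quote}

\subsection{Results and Technical Overview}

We show that it can. Our mechanism, \textsc{Vote-FewQueries}, has constant distortion and asks each agent $O((\log\log m)^5)$ queries (Theorem~\ref{thm:main}). To our knowledge, no published mechanism achieves constant distortion for unrestricted values with $o(\log m)$ queries per agent. Together with the lower bounds above, the theorem separates randomized from deterministic voting, and randomized voting from randomized matching, by an exponential gap. The result concerns information only: the constants are large, and we do not give a polynomial-time implementation.

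If the optimal welfare is made up of many small contributions, sampling agents finds a good alternative. The hard case is an optimal alternative that owes its welfare to only $\mathrm{polylog}(m)$ {\em supporters}, since a sparse sample may miss all of them. We reduce this case to a problem with approval preferences. By the minimax theorem, we may then assume that the preferences come from a known prior.

Our procedure keeps the voters in disjoint groups. It repeatedly picks a random group and {\em tests} it, by asking each member about an alternative chosen from the current posterior. Unless the posterior already yields a good alternative, the groups of the supporters keep passing tests that they were unlikely to pass. This is possible only if many other collections of groups could have played their role. A second-moment argument then shows that a very short stretch of tests finds such a look-alike, and that the look-alike yields a good alternative, although the stretch reveals almost nothing about the true supporters.

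This argument can fail when knowing that one voter is a supporter helps to predict the tests of another supporter's group. An entropy bound shows that each supporter predicts few groups. We use this to merge the groups responsible for the failure while keeping all groups small. Each failure doubles, with constant probability, the total weight of the supporters in the group of a random supporter. Hence there can be only $O(\log\log m)$ failures.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:mechanism} presents the mechanism and bounds its distortion, given a procedure for the approval problem. Section~\ref{sec:approval} constructs that procedure. Section~\ref{sec:open} lists open problems.

\subsection{Additional Related Work}

With normalized values and no queries, the optimal distortion of randomized voting rules is $\Theta(\sqrt m)$ \citep{BCHLPS15,EKPS22}; \citet{AFSV21} survey the area. Value queries in matching were introduced by \citet{ABFV22a}. \citet{BKP26} bound the {\em total} number of queries of randomized mechanisms, for unit-sum values and electorates much larger than $m$. In that regime every single contribution is small, so our hard case does not arise.

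We borrow several ideas. Geometric value thresholds go back to \citet{ABFV21}, and \citet{AFV26} also guide queries by weights on the alternatives. Our sampling lemma uses exponential weights with importance sampling, as in \citet{ACFS02}. The passage to a known prior is the principle of \citet{Yao77}. Finding an uninformative stretch of observations through the chain rule is familiar from correlation rounding \citep{RT12}. The look-alike argument is inspired by spread set families \citep{ALWZ21} and their second-moment analysis \citep{MNSZ22}. The bound on the size of merged groups is a shattering argument in the style of \citet{Beck91}. The proofs below do not rely on the results of these papers.

\section{Preliminaries on Voting, Mechanisms, and Distortion}\label{sec:prelim}

There are $n$ agents and a set $\mathcal A$ of $m\ge2$ alternatives. Agent $i$ has a value $v_i(y)\ge0$ for each $y\in\mathcal A$, and a strict ranking $\succ_i$ such that $y\succ_i z$ implies $v_i(y)\ge v_i(z)$. We write $y\succeq_i z$ if $y\succ_i z$ or $y=z$. The {\em social welfare} of $y$ is $\SW(y)=\sum_i v_i(y)$, and $\OPT=\max_y\SW(y)$.

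A mechanism receives the rankings, adaptively asks queries that each reveal one value $v_i(y)$, and returns an alternative. It may randomize both the queries and the output. We say that it asks $\lambda$ queries per agent if no agent is asked more than $\lambda$ queries, for any input and any outcome of the randomness.

\begin{definition}
The {\em distortion} of a mechanism is the supremum of $\OPT/\E[\SW(y)]$, where $y$ is its output, over all numbers of agents and all values and consistent rankings with $\OPT>0$.
\end{definition}

We write $\log$ for the logarithm to base $2$, and measure information in nats. We use the chain rule, the data processing inequality, and Pinsker's inequality, which says that distributions at total variation distance $d$ have Kullback--Leibler divergence at least $2d^2$ \citep{CT06}.

\section{A Constant-Distortion Mechanism with Few Queries}\label{sec:mechanism}

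The mechanism has one subroutine for large values and one for small values. The first solves the following problem.

\begin{definition}
Let $L\ge2$ be a power of two. An {\em approval instance of size $L$} has at most $2^L$ voters, at most $2^L$ alternatives, a target $\Omega\le L$, and a ranking $\succ_a$ and a weight $w_a\le\Omega$ for each voter $a$. The target and the weights belong to $\{1,2,4,\dots\}$. All of this is known. Each voter {\em approves} an unknown, possibly empty, prefix of her ranking, and a query asks whether a voter approves an alternative. The {\em support} $\supp(y)$ is the total weight of the voters who approve $y$. The instance is {\em feasible} if some alternative has support at least $\Omega$.
\end{definition}

\begin{theorem}\label{thm:approval}
There are an absolute constant $c>0$ and a randomized procedure \textsc{FindSupport} that asks $O(\log^3L)$ queries per voter on any approval instance of size $L$. If the instance is feasible, its output $y$ satisfies $\E[\supp(y)]\ge c\,\Omega$.
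\end{theorem}

For the second subroutine, let $J=\lfloor\log m\rfloor+2$, and let $Q$ be the smallest power of two with $Q\ge8J\ln m$. Then $Q\ge\max\{32,\log m\}$ and $Q=O(\log^2m)$. For $h>0$, let $\SW_h(y)=\sum_i\min\{v_i(y),h\}$.

\begin{lemma}\label{lem:sample}
For every $h>0$, there is a randomized procedure \textsc{Sample}$(h)$ that asks one query per agent and returns $y$ with $\E[\SW_h(y)]\ge\frac1{32}\max_x\SW_h(x)-\frac{hQ}{128}$.
\end{lemma}

We prove Lemma~\ref{lem:sample} in Section~\ref{sec:sample} and Theorem~\ref{thm:approval} in Section~\ref{sec:approval}.

\subsection{The Mechanism}

\textsc{Vote-FewQueries} (Mechanism~\ref{alg:main}) first learns the largest value of any agent, and rescales all values so that it equals $Q$. Call an agent {\em active} if her largest value is then at least $1$.

For each power of two $\Omega\le Q^2$ we define an approval instance $\mathcal I_\Omega$ with target $\Omega$. It has a voter $(i,j)$ for each active agent $i$ and each $j\in\{0,\dots,\log Q\}$. This voter has ranking $\succ_i$ and weight $\min\{2^j,\Omega\}$, and she approves $y$ if and only if $v_i(y)\ge2^j$. One value query answers one approval query. If at most $mQ^2$ agents are active, then $\mathcal I_\Omega$ has size $L=Q^2$, because $mQ^2(\log Q+1)\le2^{Q^2}$.

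\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Ask every agent for her largest value; if all answers are $0$, return any alternative
\State Rescale the values so that the largest answer is $Q$
\State Let the shortlist consist of the outputs of \textsc{Sample}$(Q)$ and \textsc{Sample}$(1)$
\If{at most $mQ^2$ agents are active}
\State Add the output of \textsc{FindSupport}$(\mathcal I_\Omega)$ to the shortlist, for each $\Omega\in\{1,2,4,\dots,Q^2\}$
\EndIf
\State Ask every agent about every shortlisted alternative
\State \Return a shortlisted alternative of maximum social welfare
\end{algorithmic}
\caption{\textsc{Vote-FewQueries}}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
\textsc{Vote-FewQueries} asks $O((\log\log m)^5)$ queries per agent and has distortion $O(1)$.
\end{theorem}

\begin{proof}
There are $O(\log Q)$ approval instances. In each of them an agent represents $O(\log Q)$ voters, and each voter is asked $O(\log^3Q)$ queries. The other steps take $O(\log Q)$ queries per agent. The total is $O(\log^5Q)=O((\log\log m)^5)$.

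It remains to find a shortlisted alternative with expected welfare at least a constant times $\OPT$. Let $x$ be optimal, and note that $\OPT\ge Q$. If $\OPT\ge Q^2$, then since $\SW_Q=\SW$, the output of \textsc{Sample}$(Q)$ has expected welfare at least $\OPT/32-Q^2/128\ge\OPT/128$. If $\SW_1(x)\ge\OPT/2$, the output of \textsc{Sample}$(1)$ has expected welfare at least $\OPT/64-Q/128\ge\OPT/128$.

Now suppose that $\OPT<Q^2$ and $\SW_1(x)<\OPT/2$. Each alternative is ranked first by at most $\OPT$ active agents, so fewer than $mQ^2$ agents are active. Let $\Omega$ be the power of two in $(\OPT/4,\OPT/2]$. For each agent $i$ and alternative $y$,
\[
\max\{v_i(y)-1,0\}\;\le\sum_{j\ge0:\ 2^j\le v_i(y)}2^j\;\le\;2v_i(y).
\]
Before the weights are capped at $\Omega$, the support of $x$ is therefore at least $\OPT-\SW_1(x)>\Omega$. Capping leaves it at least $\Omega$, so $\mathcal I_\Omega$ is feasible. Also $\supp(y)\le2\,\SW(y)$ for every $y$. By Theorem~\ref{thm:approval}, the output of \textsc{FindSupport}$(\mathcal I_\Omega)$ has expected welfare at least $c\,\Omega/2\ge c\,\OPT/8$.
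\end{proof}

\subsection{Handling Small Values}\label{sec:sample}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Write $\bar v_i=\min\{v_i,h\}$. The procedure has $n$ rounds and keeps a score for each alternative, initially $0$. In round $t$, let $\mu_t$ be the distribution on $\mathcal A$ proportional to the exponentials of the scores, and let $p_t=\mu_t/2+1/(2m)$. For agent $i$ and $k\in\{0,\dots,J-1\}$, let
\[
\mathcal A_{i,k}=\Big\{y:\ 2^{-k-1}<\textstyle\sum_{z\succeq_i y}p_t(z)\le2^{-k}\Big\}.
\]
For each $i$ these sets partition $\mathcal A$. Let $g_{i,k}$ be the favorite of $i$ in $\mathcal A_{i,k}$, if this set is nonempty.

Draw $i$ and $k$ uniformly. If $i$ was drawn in an earlier round or $\mathcal A_{i,k}$ is empty, let $z_t=0$. Otherwise, ask $i$ about $g_{i,k}$ and let $z_t(y)=\one[y\in\mathcal A_{i,k}]\,\bar v_i(g_{i,k})/h$. Add $z_t$ to the scores. After all rounds, return a draw from $p_t$ for a uniformly random $t$.

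Since $e^z\le1+2z$ on $[0,1]$, round $t$ multiplies the sum of the exponentials of the scores by at most $\exp(2\langle\mu_t,z_t\rangle)$. Hence, for every $x$,
\begin{equation}\label{eq:hedge}
\sum_tz_t(x)\le\ln m+4\sum_t\langle p_t,z_t\rangle .
\end{equation}
Each agent is drawn at some point with probability at least $1/2$. On her first draw, the chosen set contains $x$ with probability $1/J$. So the left side has expectation at least $\SW_h(x)/(2Jh)$.

For the right side, lay out the alternatives along $(0,1]$ in the order $\succ_i$, giving $y$ length $p_t(y)$. All alternatives that meet $(2^{-k-2},2^{-k-1}]$ have truncated value at least $\bar v_i(g_{i,k})$. These intervals are disjoint and $p_t(\mathcal A_{i,k})\le2^{-k}$, so $\sum_kp_t(\mathcal A_{i,k})\bar v_i(g_{i,k})\le4\langle p_t,\bar v_i\rangle$. Given the earlier rounds, the expectation of $\langle p_t,z_t\rangle$ is thus at most $4\langle p_t,\SW_h\rangle/(nJh)$. Taking expectations in \eqref{eq:hedge} gives $\SW_h(x)/2\le Jh\ln m+16\,\E[\SW_h(y)]$ for the output $y$. The lemma follows since $J\ln m\le Q/8$.
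\end{proof}

\section{Finding a Well-Supported Alternative}\label{sec:approval}

We now prove Theorem~\ref{thm:approval}. An instance of size $L$ also has every larger size, so we may assume that $L$ exceeds a large absolute constant. We write $o(1)$ for terms that tend to $0$ as $L\to\infty$, uniformly in everything else. Set
\begin{gather*}
\delta=10^{-3},\qquad \rho_0=2^{-10},\qquad c=\delta\rho_0/200,\\
M=2^L,\qquad R=60\log L,\qquad \Delta=10^8\log^2L,\qquad B=(2L)^R,\qquad D=BL^3 .
\end{gather*}
Note that $\log B\le120\log^2L$.

Fix the known part of the instance, and define the {\em payoff} of $y$ as $u(y)=\min\{\supp(y),\Omega\}/\Omega$. Consider the finite zero-sum game in which one player chooses a deterministic procedure with at most $4\Delta R=O(\log^3L)$ queries per voter, and the other chooses feasible approval sets. By the minimax theorem, it suffices to give, for each prior over feasible approval sets, a procedure within this budget that has expected payoff at least $c$. The procedure may be randomized and may depend on the prior. Fix a prior from now on.

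For each choice of feasible approval sets, fix an alternative $x$ with support at least $\Omega$, and a set $S$ of voters who approve $x$ and have total weight $w(S)=\Omega$. Such a set exists: since all weights are powers of two, adding approvers in nonincreasing order of weight reaches $\Omega$ exactly. We call the members of $S$ {\em supporters}; there are at most $L$ of them. Let $a^*$ be a random supporter, equal to $a\in S$ with probability $w_a/\Omega$. Thus $x$, $S$ and $a^*$ are random variables that the procedure does not observe. For any alternative $y$ and any set $S'$ of weight $\Omega$,
\begin{equation}\label{eq:payoff}
u(y)\ge\sum_{a\in S'}\frac{w_a}{\Omega}\,\one[a\text{ approves }y].
\end{equation}

\subsection{The Procedure}

The procedure keeps a partition of the voters into $M$ {\em groups}, some of which may be empty. It runs in $R$ {\em phases}, and the partition changes only at the end of a phase. A phase has three {\em parts}, called I, II and III, of $\Delta M$ {\em ticks} each. The {\em history} $\F_s$ consists of all random choices of the procedure and all answers before tick $s$. We write $G^*$ for the group that contains $a^*$, and we call a group {\em planted} if it contains a supporter.

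\paragraph{Tests.}
Let $p_s(a)=\Pr[a^*=a\mid\F_s]$ and $p_s(G)=\sum_{a\in G}p_s(a)$. Let $g_s(a)$ be a median of $x$ in the ranking of $a$, conditional on $\F_s$ and $a^*=a$. That is, both $x\succeq_ag_s(a)$ and $g_s(a)\succeq_ax$ have conditional probability at least $1/2$. (If $p_s(a)=0$, choose $g_s(a)$ arbitrarily.) For each group $G$, let $H_s(G)$ be the event that
\[
\sum_{a\in G}p_s(a)\,\one[a\text{ approves }g_s(a)]\ \ge\ \frac{p_s(G)}8 ,
\]
and let
\[
\rho_s(G)=\Pr[H_s(G)\mid\F_s],\qquad \rho^a_s(G)=\Pr[H_s(G)\mid\F_s,\ a\in S].
\]
We put $\rho^a_s=\rho_s$ if the last condition has probability $0$.

To {\em test} $G$ at tick $s$ is to ask each $a\in G$ whether she approves $g_s(a)$. The test is a {\em hit} if $H_s(G)$ occurs, and a {\em rare hit} if in addition $\rho_s(G)\le\rho_0$. A group is {\em prominent} in a part if it has at least $\Delta/16$ rare hits in that part. It is {\em exhausted} once it has been tested $4\Delta$ times in the current phase.

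\paragraph{The dependency graph.}
For a voter $a$, the list $\List(a)$ contains every group $G$ that has a hit in part I or II at a tick $s$ with $\rho_s^a(G)>2\rho_s(G)$. Draw an arc from a group $\hat G$ to another group $G$ if $G\in\List(a)$ for some $a\in\hat G$ with $|\List(a)|\le L^3$. Groups will have at most $B$ members, so all out-degrees are at most $D$.

Every induced subgraph of this digraph has a vertex of in-degree at most $D$. Repeatedly removing such a vertex lists the groups in what we call the {\em peeling order}. Let $\Gamma$ be the undirected graph formed by the arcs that point from a later group to an earlier one. Each group has at most $D$ such arcs coming in and at most $D$ going out, so $\Gamma$ has maximum degree at most $2D$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Put each voter in her own group, and add empty groups until there are $M$
\For{each of $R$ phases}
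\For{each tick $s$ of parts I, II and III}
\State Draw a group $C_s$ uniformly at random, and test it unless it is exhausted
\EndFor
\State Form the subgraph of $\Gamma$ induced by the groups that are prominent in part III
\State Merge each of its components that has at most $2L$ groups; add empty groups to keep $M$
\EndFor
\State \Return an alternative of maximum expected payoff given the history
\end{algorithmic}
\caption{\textsc{TestAndMerge}, for a known prior}\label{alg:merge}
\end{algorithm}

\textsc{TestAndMerge} (Mechanism~\ref{alg:merge}) asks at most $4\Delta R$ queries per voter, and its groups have at most $(2L)^R=B$ members. Let $V$ be its expected payoff. By the choice of the output, {\em every rule that picks an alternative using the history and independent randomness has expected payoff at most $V$}.

We assume for contradiction that $V<c$. In Sections~\ref{sec:hits}--\ref{sec:lookalike} we fix one phase. Unless stated otherwise, probabilities are over the prior, $a^*$, and the entire execution.

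\subsection{The Group of a Random Supporter Has Many Rare Hits}\label{sec:hits}

Let $\sigma_s(G)=\Pr[H_s(G)\mid\F_s,\ G^*=G]$. Call tick $s$ {\em nice} if $G^*$ is not exhausted at $s$ and
\[
p_s(G^*)\ge2^{-2L},\qquad \rho_s(G^*)\le\rho_0,\qquad \sigma_s(G^*)\ge1/4 .
\]
Niceness is determined by $\F_s$ and $G^*$. Given these, a nice tick produces a rare hit of $G^*$ with probability at least $1/(4M)$. Since $\rho_s\ge p_s\sigma_s$, a nice tick also has $\rho_s(G^*)\ge2^{-2L-2}$.

\begin{lemma}\label{lem:nice}
A uniformly random tick of any given part is nice with probability at least $1-\delta/5$.
\end{lemma}

\begin{proof}
The number of times $G^*$ is drawn in the phase is binomial with mean $3\Delta$. By Chebyshev's inequality, $G^*$ is ever exhausted with probability at most $3/\Delta$. As there are $2^L$ groups, $p_s(G^*)<2^{-2L}$ has probability at most $2^{-L}$.

Consider the rule that draws $(x',S',a')$ from the law of $(x,S,a^*)$ given $\F_s$, and outputs $x'$. By \eqref{eq:payoff} and the definitions of $g_s$ and $H_s$,
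\[
V\ \ge\ \Pr[a'\text{ approves }x']\ \ge\ \E\sum_a\frac{p_s(a)}2\Pr[a\text{ approves }g_s(a)\mid\F_s]\ \ge\ \E\sum_G\frac{p_s(G)\rho_s(G)}{16}\ =\ \frac{\E[\rho_s(G^*)]}{16}.
\]
So $\rho_s(G^*)>\rho_0$ has probability at most $16c/\rho_0=0.08\,\delta$.

Finally, condition on $\F_s$ and $G^*=G$, where $G$ is not exhausted and $\sigma_s(G)<1/4$. Consider the answers that a test of $G$ would receive. The voter $a^*$ approves $x$, so she says yes with probability at least $1/2$. Hence the event that $a^*$ says yes and the test is not a hit has probability at least $1/4$. If $a^*$ is replaced by a copy that is independent of the answers, this event has probability at most $1/8$, by the definition of a hit. By Pinsker's inequality, the answers and $a^*$ have mutual information at least $1/32$. The test takes place with probability $1/M$, so the tick reveals at least $1/(32M)$ nats about $a^*$.

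Given $G^*$ and the history at the start of the phase, $a^*$ has entropy at most $\ln B$. By the chain rule, the expected number of such ticks is at most $32M\ln B$. This is less than a $\delta/10$ fraction of the $\Delta M$ ticks of a part. The four failure probabilities sum to at most $0.18\,\delta+o(1)$.
\end{proof}

Define the {\em strength} of a hit of $G$ at tick $s$ as $\min\{\lceil\log(1/\rho_s(G))\rceil,3L\}$. For a tick $\tau$ of part I, let $\beta_\tau(G)$ be the total strength of the two strongest hits of $G$ in part I from $\tau$ onward, counting missing hits as $0$. It is an integer in $[0,6L]$ and is nonincreasing in $\tau$.

\begin{lemma}\label{lem:hits}
\emph{(a)} In any given part, $G^*$ is prominent with probability at least $1-\delta$.

\emph{(b)} For a uniformly random tick $s$ of part I, with probability at least $1-\delta$, the group $G^*$ is not exhausted at $s$ and $\rho_s(G^*)\ge2^{-\beta_s(G^*)}$.
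\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:nice} and Markov's inequality, at least half of the ticks of the part are nice with probability at least $1-2\delta/5$. In that case the conditional probabilities of a rare hit of $G^*$, given $\F_s$ and $G^*$, sum to at least $\Delta/8$. The number of rare hits minus this sum is a martingale with variance at most $\Delta$. It is below $-\Delta/16$ with probability at most $256/\Delta$.

(b) Give a nice tick {\em level} $\ell$ if $2^\ell\le\log(1/\rho_s(G^*))<2^{\ell+1}$. Since $10\le\log(1/\rho_s(G^*))\le2L+2$, there are at most $\log L$ levels. Split the nice ticks of each level in part I, in order, into batches of $M\log L$ ticks. Any specified batch is completed without a hit of $G^*$ with probability at most $(1-1/(4M))^{M\log L}\le L^{-1/4}$. Each level has at most $\Delta/\log L$ complete batches. So with probability $1-o(1)$, every complete batch contains a hit of $G^*$.

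All but at most $3M\log L$ nice ticks of level $\ell$ are followed by two complete batches of that level. For such a tick $s$ we then have $\beta_s(G^*)\ge2\cdot2^\ell>\log(1/\rho_s(G^*))$. The total failure probability is at most $\delta/5+3\log^2L/\Delta+o(1)\le\delta$.
\end{proof}

\subsection{Rare Hits Imply Spread}\label{sec:spread}

For a test of $G$ at tick $s$, define
\[
\psi_s=\frac{63}{64}+\frac{\one[H_s(G)]}{64\,\rho_s(G)},\qquad \psi_s^a=\frac{63}{64}+\frac{\one[H_s(G)]}{64\,\rho^a_s(G)},
\]
with $0/0=0$. Given $\F_s$ and the drawn group, $\psi_s$ has expectation at most $1$. The same holds for $\psi_s^a$ if we also condition on $a\in S$. A group has at most $4\Delta$ tests in a phase, and $(63/64)^{4\Delta}\ge2^{-\Delta/10}$. A rare hit has $\psi_s\ge8$, and also $\psi_s^a\ge8$ if $\rho_s^a(G)\le2\rho_s(G)$. We will use that
\begin{equation}\label{eq:gain}
2^{-\Delta/10}\cdot8^{\Delta/16}\ge2^{\Delta/12}.
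\end{equation}

\begin{lemma}\label{lem:small}
With probability $1-o(1)$, both of the following hold.

\emph{(a)} Every supporter $a$ has $|\List(a)|\le L^3$.

\emph{(b)} Every component formed at the end of the phase has at most $2L$ groups.
\end{lemma}

\begin{proof}
(a) Condition on the history at the start of the phase, and let $\pi_a=\Pr[a\in S]$. If $\pi_a>0$, the law of the phase given $a\in S$ has divergence at most $\ln(1/\pi_a)$ from its unconditioned law. When $\rho^a>2\rho$, the divergence of a Bernoulli variable with mean $\rho^a$ from one with mean $\rho$ is at least $\rho^a\ln(\rho^a/\rho)-\rho^a+\rho\ge\rho^a/6$. Here $\rho^a$ is the probability, given $a\in S$, that the test is a hit. The chain rule and data processing thus give $\E[\,|\List(a)|\mid a\in S]\le6\ln(1/\pi_a)$. Using $\pi\ln(1/\pi)\le\pi\ln M+1/M$ and $\sum_a\pi_a\le L$, we get
\[
\E\sum_{a\in S}|\List(a)|\le6\sum_a\pi_a\ln(1/\pi_a)\le6(L^2+1).
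\]
Markov's inequality proves (a).

(b) Condition on the history at the end of part II, which determines $\Gamma$. For a fixed set $T$ of groups, the product of $\psi_s$ over their tests in part III has expectation at most $1$. If all of them are prominent in part III, this product is at least $2^{|T|\Delta/12}$ by \eqref{eq:gain}. A graph on $M$ vertices with maximum degree $2D$ has at most $M(2eD)^{2L}$ connected sets of $2L$ vertices. Since $2^{\Delta/12}\ge4eD$, some such set consists of prominent groups with probability at most $M2^{-2L}=2^{-L}$.
\end{proof}

Call a group {\em eligible} if it is planted and prominent in both parts II and III. Rank the eligible groups by $w(S\cap G)$, breaking ties in a fixed way. An eligible group is {\em selected} if none of its neighbors in $\Gamma$ is an eligible group of higher rank. No two selected groups are adjacent in $\Gamma$. List them in the peeling order as $G_1,\dots,G_k$, where $k\le L$.

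For a tick $\tau$ of part I and a set $T$ of groups, let $\pi_\tau(T)$ be the probability, given $\F_\tau$, that all groups in $T$ are planted. Let $\pi^a_\tau(T)$ be the same probability given $\F_\tau$ and $a\in S$.

\begin{definition}
The selected groups are {\em spread at $\tau$} if, for every nonempty $T\subseteq\{G_1,\dots,G_k\}$,
\[
\pi_\tau(T)\le\prod_{G\in T}2^{-\beta_\tau(G)-\Delta/20},
\]
and the same bound holds for $\pi_\tau^a(T)$ whenever $a\in S\cap G_j$ and $T\subseteq\{G_1,\dots,G_{j-1}\}$ for some $j$.
\end{definition}

\begin{lemma}\label{lem:spread}
For each tick $\tau$ of part I, the selected groups are spread at $\tau$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $Y^a(T)$ be the product of $\psi_s^a$ over all tests of groups in $T$ from $\tau$ to the end of part II. Given $\F_\tau$ and $a\in S$, it has expectation at most $1$. At most $L$ groups are planted, so under the same conditioning
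\[
\Xi^a=\sum_{T\ne\emptyset}(2L)^{-|T|}\,\pi_\tau^a(T)\,Y^a(T)
\]
has expectation at most $(1+1/(2L))^L-1<1$. Hence some $a\in S$ has $\Xi^a>L^2$ with probability at most $\sum_a\Pr[a\in S]/L^2\le1/L$. Assume that this does not happen, and that the conclusion of Lemma~\ref{lem:small}(a) holds.

Let $a\in S\cap G_j$ and $i<j$. Then $G_i\notin\List(a)$, since otherwise the arc from $G_j$ to $G_i$ would be an edge of $\Gamma$. So $\rho_s^a(G_i)\le2\rho_s(G_i)$ at every hit of $G_i$ in parts I and II. In particular, a hit of strength $b$ has $\psi^a_s\ge2^{b-8}$. Combining the two strongest hits in part I from $\tau$ onward with the rare hits in part II, we get from \eqref{eq:gain} that $Y^a(\{G_i\})\ge2^{\beta_\tau(G_i)-16+\Delta/12}$. For nonempty $T\subseteq\{G_1,\dots,G_{j-1}\}$ it follows that
\[
\pi^a_\tau(T)\le\frac{L^2(2L)^{|T|}}{Y^a(T)}\le\prod_{G\in T}2L^3\cdot2^{16-\beta_\tau(G)-\Delta/12}\le\prod_{G\in T}2^{-\beta_\tau(G)-\Delta/20}.
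\]
The bound on $\pi_\tau(T)$ follows in the same way, with $\psi_s$ in place of $\psi_s^a$ and without conditioning on $a\in S$. That argument needs no lists, so it applies to all selected groups.
\end{proof}

\subsection{Spread Yields a Look-Alike}\label{sec:lookalike}

The next lemma is the main step. It shows that if $G^*$ were almost always selected, then the history would contain a good alternative, contrary to $V<c$.

\begin{lemma}\label{lem:lookalike}
$\Pr[G^*\text{ is not selected}\,]\ge1/32-2\delta$.
\end{lemma}

\begin{proof}
We construct a rule for choosing an alternative, and compare its expected payoff with $V$.

\medskip\noindent{\em Step 1: records and windows.}
The {\em record} $\zeta$ of the phase consists of $x$, $S$, $a^*$, the list $G_1,\dots,G_k$, and the ticks and strengths of the hits of these groups in part I. It mentions at most $L$ voters, $L$ groups and $4\Delta L$ hits, so it can be written with $O(\Delta L^2)$ bits. In particular, its entropy is at most $L^3$.

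Split part I into $L^4$ equal {\em windows}, and each window into $L^2$ equal {\em blocks}. A block has $qM$ ticks, where $q=\Delta/L^6$. Choose a window uniformly at random, let $\tau$ be its first tick, and let $I_1,\dots,I_{L^2}$ be its blocks. Also choose an offset $r$ uniformly from $\{0,\dots,L^2-L\}$.

Let $\nu$ be the law of $\zeta$ given $\F_\tau$. Let $\zeta'$ be a draw from $\nu$ that is independent of everything else given $\F_\tau$. We write $\E'$ for the average over $\zeta'$ alone. Its components are denoted by $x',S',a',G'_1,\dots,G'_{k'}$, and $\beta'_i$ is the value of $\beta_\tau(G_i')$ according to $\zeta'$. Whether a record is spread at $\tau$ is determined by the record and $\F_\tau$. If it is not spread, we treat its list of groups as empty.

\medskip\noindent{\em Step 2: reweighting the records.}
In this step we condition on $\tau$, $r$ and $\F_\tau$. Say that $G$ is {\em $\beta$-usable} at tick $s$ if it is not exhausted and $\rho_s(G)\ge2^{-\beta}$. For a block $I$ and an integer $\beta\ge0$, define
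\[
X_I(G,\beta)=\frac1q\sum_{s\in I}\one[C_s=G]\,\xi_s,\qquad
\xi_s=\begin{cases}\one[H_s(G)]/\rho_s(G)&\text{if $G$ is $\beta$-usable at $s$,}\\ 1&\text{otherwise.}\end{cases}
\]
This is determined by the history at the end of $I$, because a usable group is tested when it is drawn. Each term $\one[C_s=G]\,\xi_s$ is at most $2^\beta$ and has expectation $1/M$ given $\F_s$. Two such terms at the same tick have product $0$ if their groups differ, and centered terms at different ticks are uncorrelated. So, given the history at the start of $I$,
\begin{equation}\label{eq:moments}
\E[X_I(G,\beta)]=1,\qquad \E[X_I(G,\beta)X_I(\hat G,\hat\beta)]\le1+\one[G=\hat G]\,\frac{2^\beta}q .
\end{equation}
Let
\[
W_j(\zeta')=\prod_{i=1}^jX_{I_{r+i}}(G'_i,\beta'_i),\qquad W(\zeta')=W_{k'}(\zeta'),\qquad Z=\E'[W(\zeta')].
\]
Our rule draws a record with probability proportional to $\nu(\zeta')W(\zeta')$ and outputs its alternative $x'$. If $Z=0$, it outputs any alternative.

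\begin{claim}\label{cl:second}
We have $\E|Z-1|\le L^{-4}$. Moreover, let $a$ be a voter, $j$ an index, and $A$ a set of spread records, determined by $\F_\tau$, in all of which $a\in S'\cap G_j'$. Then
\[
\E\,\Big|\E'\big[\one[\zeta'\in A]\,(W_{j-1}(\zeta')-1)\big]\Big|\ \le\ L^{-4}\Pr[a\in S\mid\F_\tau].
\]
\end{claim}

\begin{proof}
Let $\eta=2^{-\Delta/20}/q$, so that $(1+\eta)^L-1\le L^{-8}$. Fix $\zeta',\zeta''\in A$. Applying \eqref{eq:moments} block by block, starting from the last, shows that each $W_{j-1}$ has mean $1$ and that
\[
\E\big[(W_{j-1}(\zeta')-1)(W_{j-1}(\zeta'')-1)\big]\ \le\sum_{\emptyset\ne U\subseteq\{1,\dots,j-1\}}\ \prod_{i\in U}\one[G_i'=G_i'']\,\frac{2^{\beta'_i}}q .
\]
Write $\pi=\Pr[a\in S\mid\F_\tau]$. The $\nu$-measure of the records $\zeta''\in A$ with $G''_i=G'_i$ for all $i\in U$ is at most $\pi\cdot\pi_\tau^a(\{G_i':i\in U\})$. As $\zeta'$ is spread, the term for $U$ integrates over $\zeta''\in A$ to at most $\pi\eta^{|U|}$. Also $\nu(A)\le\pi$. So the quantity inside the absolute value has second moment at most $\pi^2((1+\eta)^L-1)\le\pi^2L^{-8}$, and Cauchy--Schwarz gives the bound.

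For $Z$, make the same computation over all pairs of records, with all of their groups and with $\pi_\tau$ in place of $\pi^a_\tau$. An index that occurs in only one of the two lists contributes a factor of mean $1$. This gives $\E[(Z-1)^2]\le L^{-8}$.
\end{proof}

\noindent{\em Step 3: the payoff of the rule.}
Payoffs lie in $[0,1]$, so the payoff of the rule, averaged over its draw, is at least $\E'[W(\zeta')u(x')]-|Z-1|$. Given the rest of the record, $a'$ is drawn from $S'$ in proportion to weight, and $W$ does not depend on $a'$. By \eqref{eq:payoff} and Claim~\ref{cl:second},
\begin{equation}\label{eq:rule}
V\ \ge\ \E\big[W(\zeta')\,\one[a'\text{ approves }x']\big]-o(1).
\end{equation}

For a voter $a$ in a group $G$, let $\phi_s(a)=\Pr[a\text{ approves }g_s(a)\mid\F_s,H_s(G)]$, with $\phi_s(a)=0$ if $\rho_s(G)=0$. Let $g^\circ(a)$ be the first alternative in the ranking of $a$ with $\Pr[x\succeq_ag^\circ(a)\mid\F_\tau,a^*=a]\ge1/4$. (It is arbitrary if $p_\tau(a)=0$.) Let $j'$ be the index with $a'\in G'_{j'}$, if there is one. Define
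\[
f_s(\zeta')=\one[G'_{j'}\text{ is $\beta'_{j'}$-usable at }s]\cdot\one[x'\succeq_{a'}g^\circ(a')\succeq_{a'}g_s(a')]\cdot\phi_s(a'),
\]
and $f_s(\zeta')=0$ if $j'$ does not exist.

Fix $\zeta'$ for which $j'$ exists, and write $G=G'_{j'}$, $\beta=\beta'_{j'}$ and $I=I_{r+j'}$. Then $X_I(G,\beta)\,\one[a'\text{ approves }x']$ is at least
\[
\frac1q\sum_{s\in I}\one\big[C_s=G,\ G\text{ is $\beta$-usable at }s,\ x'\succeq_{a'}g^\circ(a')\succeq_{a'}g_s(a')\big]\cdot\frac{\one[H_s(G),\ a'\text{ approves }g_s(a')]}{\rho_s(G)} .
\]
This expression is determined by the history at the end of $I$. So the later factors of $W$ average to $1$ and can be dropped. Given $\F_s$, the term for $s$ has expectation $f_s(\zeta')/(qM)$. Hence the expectation in \eqref{eq:rule} is at least
\begin{equation}\label{eq:average}
\E\Big[W_{j'-1}(\zeta')\cdot\frac1{qM}\sum_{s\in I_{r+j'}}f_s(\zeta')\Big],
\end{equation}
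where the integrand is $0$ if $j'$ does not exist.

Only records for which $j'$ exists and $x'\succeq_{a'}g^\circ(a')$ contribute. Partition them by the triple $(a',j',\beta'_{j'})$. On each class, the average of $f_s$ in \eqref{eq:average} is a single function of the history, with values in $[0,1]$. By Claim~\ref{cl:second}, replacing $W_{j'-1}$ by $1$ changes \eqref{eq:average} by at most
\[
L(6L+1)\cdot L^{-4}\sum_a\Pr[a\in S]=o(1).
\]
For each value of $j'$, the index $r+j'$ is within total variation distance $1/L$ of a uniform block index. We conclude that
\begin{equation}\label{eq:f}
V\ge\E[f_s(\zeta')]-o(1),
\end{equation}
where from now on $s$ is an independent, uniformly random tick of the window. In particular, $s$ is uniform in part I.

\medskip\noindent{\em Step 4: comparison with the true record.}
By the chain rule, the mutual informations between $\zeta$ and the $L^4$ windows, each conditional on the preceding history, sum to at most $L^3$. By Pinsker's and Jensen's inequalities, the laws of $(s,\F_s,\zeta)$ and $(s,\F_s,\zeta')$ are within total variation distance $L^{-1/2}$. We may therefore exchange $\zeta'$ and $\zeta$ in the expectation of any $[0,1]$-valued function of these triples, at a cost of $o(1)$.

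We have $f_s(\zeta')=\one[x'\succeq_{a'}g^\circ(a')]\,\phi_s(a')$ unless one of three bad events occurs.
\begin{itemize}
\item {\em The index $j'$ does not exist.} By Lemma~\ref{lem:spread}, this has probability at most $\Pr[G^*\text{ is not selected}]+o(1)$.
\item {\em It exists, but $G'_{j'}$ is not $\beta'_{j'}$-usable at $s$.} Since $\beta_\tau\ge\beta_s$, Lemma~\ref{lem:hits}(b) bounds the probability by $\delta+o(1)$.
\item {\em We have $g_s(a')\succ_{a'}g^\circ(a')$.} Let $\varepsilon$ be the probability of this event. By the choice of $g^\circ$, it occurs together with $x'\succeq_{a'}g_s(a')$ with probability at most $\varepsilon/4$. For the true record, $g_s(a^*)$ is a conditional median, so the corresponding probability is at least $\varepsilon/2-o(1)$. Hence $\varepsilon=o(1)$.
\end{itemize}
The definition of a hit gives $\sum_{a\in G}p_s(a)\phi_s(a)\ge p_s(G)/8$ whenever $\rho_s(G)>0$. By Lemma~\ref{lem:nice}, it follows that $\E[\phi_s(a^*)]\ge(1-\delta)/8$. Since $\zeta'$ is independent of $\F_s$ given $\F_\tau$,
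\[
\E\big[\one[x'\succeq_{a'}g^\circ(a')]\,\phi_s(a')\big]\ \ge\ \tfrac14\,\E[\phi_s(a')]\ \ge\ \frac{1-\delta}{32}-o(1).
\]
Substituting into \eqref{eq:f} yields
\[
c>V\ge\frac{1-\delta}{32}-\delta-\Pr[G^*\text{ is not selected}]-o(1),
\]
which proves the lemma.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:approval}]
Suppose that $V<c$, and consider any phase. By Lemma~\ref{lem:hits}(a), $G^*$ is eligible with probability at least $1-2\delta$. By Lemmas~\ref{lem:small}(b) and~\ref{lem:lookalike}, with probability at least $1/32-4\delta-o(1)\ge1/50$ it is eligible but not selected, and all components are merged.

In this event $G^*$ has an eligible neighbor $G$ in $\Gamma$ with $w(S\cap G)\ge w(S\cap G^*)$. Both groups are prominent in part III, so they are merged, and $w(S\cap G^*)$ at least doubles. This quantity never decreases. Therefore each phase increases $\E[\log w(S\cap G^*)]$ by at least $1/50$, and the $R$ phases increase it by at least $1.2\log L$. This is impossible, since $1\le w(S\cap G^*)\le\Omega\le L$.

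Hence $V\ge c$ for every prior. The minimax theorem gives a randomized procedure with at most $4\Delta R=O(\log^3L)$ queries per voter and expected payoff at least $c$ on every feasible instance. We take it as \textsc{FindSupport}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We showed that $\mathrm{poly}(\log\log m)$ value queries per agent suffice for constant distortion in randomized voting, while deterministic mechanisms need $\Theta(\log m)$. Queries and randomization are thus far stronger together than either is alone, in a way that has no analog in one-sided matching.

Three questions are left by our proof. First, we have not optimized the exponent $5$, and we prove no lower bound for randomized mechanisms. Can the number of queries be reduced to $O(\log\log m)$? Second, our bound on the distortion is $8/c<2^{31}$. How small can the constant be made with $\mathrm{poly}(\log\log m)$ queries? Third, \textsc{FindSupport} is obtained by solving a finite but very large zero-sum game. It would be valuable to achieve the same guarantee with an explicit mechanism that runs in polynomial time.

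\end{document}
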